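\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\begin{document}

\title[Steep cylinders and Minkowski's function]{Steep cylinders and the
derivative of Minkowski's question mark function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda_0$, $\Lambda_\infty$ and $\Lambda_\sim$ be the sets on which the
derivative of Minkowski's question mark function is zero, infinite and
undefined. We give a short, self-contained proof of the theorem of
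Kesseb\"ohmer and Stratmann that
\[
\dim_H(\nu_F)<\dim_H(\Lambda_\sim)=\dim_H(\Lambda_\infty)
=\dim_H(\LL(\htop))<\dim_H(\Lambda_0)=1,
\]
where $\nu_F$ is the measure of maximal entropy of the Farey map and
$\LL(\htop)$ is the set of points with Stern--Brocot growth rate $\log 2$. The
three equal dimensions are identified with the exponent of convergence of one
series. Neither thermodynamic formalism nor ergodic theory is used.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

In 1904 Minkowski \cite{Min} introduced an increasing homeomorphism $Q$ of
$\U:=[0,1]$ which sends quadratic irrationals to rationals. Denjoy \cite{Den}
and Salem \cite{Sal} showed that $Q$ is singular, and that in terms of
continued fractions it is given by
\begin{equation}\label{eq:Q}
Q([a_1,a_2,\ldots])=2\sum_{k\geq1}(-1)^{k+1}\,2^{-(a_1+\cdots+a_k)}.
\end{equation}
The function is closely tied to the Farey map $F$, whose inverse branches are
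$f_1(t)=t/(1+t)$ and $f_2(t)=1/(1+t)$. The images of $\U$ under the $n$-fold
compositions of these branches are the Stern--Brocot intervals of order $n$.
The topological entropy of $F$ is $\htop=\log2$, and the measure of maximal
entropy $\nu_F$ gives mass $2^{-n}$ to each interval of order $n$. Kinney
\cite{Kin} found an integral formula for its dimension
$\dim_H(\nu_F):=\inf\{\dim_H(X):\nu_F(X)=1\}$, which is about $0.875$.

Parad\'{\i}s, Viader and Bibiloni \cite{PVB} proved that $0$ is the only finite
value of $Q'$. Thus $\U$ is the disjoint union of
\[
\Lambda_0:=\{x:Q'(x)=0\},\qquad \Lambda_\infty:=\{x:Q'(x)=\infty\}
\]
and the set $\Lambda_\sim$ of points at which $Q$ has no derivative, finite or
infinite. Kesseb\"ohmer and Stratmann \cite{KS08} compared these sets with
\[
\LL(\htop):=\Bigl\{x:\lim_{n\to\infty}-\frac1n\log|T_n(x)|=\log2\Bigr\},
\]
where $|J|$ is the length of an interval $J$, and $T_n(x)$ is the Stern--Brocot
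interval of order $n$ containing $x$. (Conventions about endpoints affect only
rational $x$, and hence no dimension.) Their main theorem is
\begin{equation}\label{eq:main}
\dim_H(\nu_F)<\dim_H(\Lambda_\sim)=\dim_H(\Lambda_\infty)
=\dim_H(\LL(\htop))<\dim_H(\Lambda_0)=1.
\end{equation}
Its proof rests on their multifractal analysis of Stern--Brocot intervals
\cite{KS07}, which supplies Gibbs measures for the Gauss map and shows that the
dimension spectrum is continuous and strictly decreasing. To reach
$\Lambda_\sim$, two Gibbs measures are interlaced on ever longer time scales,
following Barreira and Schmeling \cite{BS}. Thermodynamic formalism also
underlies the analogous theorem of Jordan, Kesseb\"ohmer, Pollicott and
Stratmann \cite{JKPS} on conjugacies between expanding maps. See also Munday
\cite{Mun} for the $\alpha$-Farey--Minkowski functions, and Gelfert and Rams
\cite{GR} for upper and lower Lyapunov exponents of parabolic maps.

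Our aim is to derive all of \eqref{eq:main} directly from the formula for the
length of a continued fraction cylinder. Call a cylinder $C$ \emph{steep} if
the chord of $Q$ over $C$ has slope at least $4$, and put
\begin{equation}\label{eq:delta}
Z(s):=\sum_{C\text{ steep}}|C|^s,\qquad \delta:=\inf\{s>0:Z(s)<\infty\}.
\end{equation}
We show that the three equal dimensions in \eqref{eq:main} are $\delta$, and
that $\dim_H(\nu_F)<\delta<1$. The bound $\delta<1$ holds because the digit $2$
always takes a quarter of the mass of a cylinder and at most a fifth of its
length. Everything else comes from appending digits, in three ways.
\begin{itemize}
\item A $\nu_F$-typical cylinder stays steep when many freely chosen small
digits are appended. This gives $\dim_H(\nu_F)<\delta$.
\item A nearly steep cylinder becomes steep when a short string of $1$'s is
appended. This gives the upper bound $\delta$ for all three sets.
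\item Appending the single digit $n$ divides the mass by $2^n$, but the length
only by about $n^2$. Concatenations of steep blocks lie in $\Lambda_\infty$. If
a large digit is added to the next block whenever the slope exceeds $1$, they
lie in $\Lambda_\sim\cap\LL(\htop)$ instead. This gives all three lower bounds.
\end{itemize}
No pressure function, Gibbs measure, ergodic theorem or property of the
dimension spectrum is needed, and the Cantor sets are built from one finite set
of blocks. From measure theory we use only the Borel--Cantelli lemma and the
mass distribution principle.

\begin{rem}
Several of the devices below have a history. Building a Cantor set from a
divergent series is how Bishop and Jones \cite{BJ} treat conical limit sets,
and concatenation of blocks is a familiar tool for level sets (see e.g.\
\cite{FLW}). Estimate \eqref{eq:jarnik} is essentially that of Jarn\'{\i}k
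\cite{Jar}, and the square roots in Lemma~\ref{lem:hell} come from Kakutani's
criterion for singularity \cite{Kak}. The large digit is an elementary
counterpart of the point mass on a parabolic orbit, as used by Jordan and Rams
\cite{JR}. Comparisons of difference quotients with slopes over cylinders, of
the kind in Lemma~\ref{lem:slope}, occur in \cite[Section~5]{KS08}, \cite{DKM}
and \cite{JKPS}. We assume no result from these papers.
\end{rem}

\begin{rem}
Pollicott \cite{Pol} has recently computed
$\log2/\int\log|F'|\,d\nu_F=0.874716\ldots$ to fifty places, and presents this
number as $\dim_H(\Lambda_\infty)$. By Kinney's formula it is $\dim_H(\nu_F)$,
so by \eqref{eq:main} it is a strict lower bound for $\dim_H(\Lambda_\infty)$.
\end{rem}

\section{Continued fraction cylinders revisited}

A \emph{word} is a finite, possibly empty, sequence $w=(a_1,\ldots,a_k)$ of
positive integers, called its digits. Its \emph{weight} is
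$\wt{w}:=a_1+\cdots+a_k$. Juxtaposition of words and digits denotes
concatenation. For a set $W$ of words, $W_n$ is the finite set of its elements
of weight $n$. Put
\[
\phi_a(t):=\frac1{a+t},\qquad
\phi_w:=\phi_{a_1}\circ\cdots\circ\phi_{a_k},\qquad C_w:=\phi_w(\U).
\]
The \emph{cylinders} $C_w$ are closed intervals with rational endpoints. Two of
them have disjoint interiors unless one word is a prefix of the other. An
irrational $x=[a_1,a_2,\ldots]$ lies in the interior of $C_w$ for each of its
\emph{prefixes} $w=x_{(k)}:=(a_1,\ldots,a_k)$. Since
$\phi_a=f_1^{a-1}\circ f_2$, we have
\begin{equation}\label{eq:SB}
C_w=T_{\wt{w}}(x)\quad\text{for every prefix $w$ of $x$.}
\end{equation}

We first consider masses. Formula \eqref{eq:Q} gives $Q\circ f_1=Q/2$ and
$Q\circ f_2=1-Q/2$. Hence $Q$ increases by $2^{-n}$ over each Stern--Brocot
interval of order $n$, and so it is the distribution function of $\nu_F$. The
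same identities, together with $f_2=1-f_1$, show that
\begin{equation}\label{eq:mass}
Q(1-t)=1-Q(t)\qquad\text{and}\qquad\nu_F(\phi_w(J))=2^{-\wt{w}}\nu_F(J).
\end{equation}
Here and below, $J$ is a closed subinterval of $\U$ of positive length. Its
\emph{slope} $\sigma(J):=\nu_F(J)/|J|$ is the difference quotient of $Q$ at its
endpoints. We write $\sigma(w):=\sigma(C_w)=2^{-\wt{w}}/|C_w|$.

We next consider lengths. Let $q_{k-1},q_k$ be the denominators of the last two
convergents of $[a_1,\ldots,a_k]$, with $q_{-1}=0$ and $q_0=1$, and let
$r:=q_{k-1}/q_k\in[0,1]$. The classical formula for $\phi_w$ (see \cite{Khi})
gives
\begin{equation}\label{eq:der}
|\phi_w'(t)|=\frac1{(q_k+q_{k-1}t)^2}=|C_w|\,\frac{1+r}{(1+rt)^2}.
\end{equation}
The last fraction lies in $[1/2,2]$, and therefore
\begin{equation}\label{eq:dist}
\frac12\leq\frac{|\phi_w(J)|}{|C_w|\,|J|}\leq2,\qquad
\frac12\leq\frac{\sigma(\phi_w(J))}{\sigma(w)\,\sigma(J)}\leq2.
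\end{equation}
Integrating \eqref{eq:der} over $C_a=[1/(a+1),1/a]$, we find that the digit $a$
takes the proportion
\[
\pi_a(w):=\frac{|C_{wa}|}{|C_w|}=\frac{1+r}{(a+r)(a+1+r)}
\]
of the length of $C_w$. These proportions sum to $1$ and satisfy
\begin{equation}\label{eq:pi}
3^{-a}\leq\frac1{a(a+2)}\leq\pi_a(w)\leq\frac12,\qquad \pi_2(w)\leq\frac15.
\end{equation}
Consequently, for all words $w$ and $v$,
\begin{equation}\label{eq:crude}
3^{-\wt{v}}\leq\frac{|C_{wv}|}{|C_w|}\leq1,\qquad
2^{-\wt{v}}\leq\frac{\sigma(wv)}{\sigma(w)}\leq(3/2)^{\wt{v}}.
\end{equation}

\section{Difference quotients of the Minkowski function}

The first lemma reduces the study of $Q'$ to that of slopes of prefixes.

\begin{lem}\label{lem:slope}
Let $x\in J$ be irrational, and let $w$ be the longest prefix of $x$ with
$J\subset C_w$.
\begin{itemize}
\item[(i)] We have $\sigma(J)\leq12\,\sigma(w)$.
\item[(ii)] If all digits of $x$ are at most $M$, then
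$\sigma(J)\geq2^{-3M-1}\sigma(w)$.
\end{itemize}
In particular, $Q'(x)=0$ if $\sigma(x_{(k)})\to0$, and $Q'(x)=\infty$ if $x$
has bounded digits and $\sigma(x_{(k)})\to\infty$.
\end{lem}

\begin{proof}
(i) Write $J=\phi_w(J')$. By the choice of $w$, no $C_a$ contains $J'$. Hence
each piece $J'\cap C_a$ of positive length contains an endpoint of $C_a$, and
so is the image under $\phi_a$ of some $[0,t]$ or $[1-t,1]$. If $t\in C_b$,
both of these intervals have slope $Q(t)/t\leq(b+1)2^{1-b}\leq2$. As
$\sigma(C_a)=a(a+1)2^{-a}\leq3/2$, every piece has slope at most $6$, by
\eqref{eq:dist}. Summing over the pieces gives $\sigma(J')\leq6$, and a second
use of \eqref{eq:dist} proves (i).

(ii) Let $a,b,c$ be the digits of $x$ which follow $w$. Since
$J\not\subset C_{wa}$, the interval $J$ contains the whole part of $C_{wa}$ on
one side of $x$. The cylinders $C_{(b+1)}$ and $C_{(b,c+1)}$ lie on opposite
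sides of $\phi_{wa}^{-1}(x)=[b,c,\ldots]$, so $J$ contains the image of one of
them under $\phi_{wa}$. Thus $\nu_F(J)\geq2^{-3M-1}\nu_F(C_w)$, while
$|J|\leq|C_w|$.

Finally, the number of digits of $w$ tends to infinity as $J$ shrinks to $x$,
because $x$ is interior to each of its cylinders. This gives the last
assertion.
\end{proof}

We also include a proof of the result of \cite{PVB} quoted in the introduction.

\begin{lem}\label{lem:tri}
If $Q'(x)=c$ is finite, then $c=0$. Hence
$\Lambda_\sim=\U\setminus(\Lambda_0\cup\Lambda_\infty)$.
\end{lem}

\begin{proof}
If $x$ is rational, then $x=\phi_w(0)$ for some $w$, and the slope of
$\phi_w([0,1/a])$ is at most $2\sigma(w)\,a2^{1-a}$, which tends to $0$ as
$a\to\infty$. If $x$ is irrational, let $w$ run through its prefixes.
Differentiability gives $\nu_F(J)=c|J|+o(|C_w|)$, uniformly for $J\subset C_w$.
Since $\nu_F(C_{w2})=\nu_F(C_w)/4$ and $|C_{w2}|\leq|C_w|/5$, we obtain
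$0\leq c/4\leq c/5$.
\end{proof}

\section{Fractal analysis by means of steep cylinders}

Let $\St:=\{w:\sigma(w)\geq4\}$ be the set of \emph{steep} words, so that
$Z(s)=\sum_{w\in\St}|C_w|^s$. By the definition of $\sigma$ and by
\eqref{eq:dist},
\begin{equation}\label{eq:steep}
|C_w|\leq2^{-\wt{w}}\quad\text{and}\quad\sigma(uw)\geq2\sigma(u),\qquad
\text{for all $w\in\St$ and all words $u$.}
\end{equation}
For example, $g:=(1,1,1,1,1,1)$ is steep, since $C_g=[8/13,13/21]$ has slope
$273/64$.

For an infinite set $W$ of words, let $E(W)$ be the set of irrationals with
infinitely many prefixes in $W$. The cylinders of $W$ still cover $E(W)$ after
any finite number of them is discarded. Hence
\begin{equation}\label{eq:cover}
\sum_{w\in W}|C_w|^s<\infty\quad\Longrightarrow\quad
s>0\ \text{ and }\ \dim_H(E(W))\leq s.
\end{equation}

We begin with the two strict inequalities. Both use the following series.

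\begin{lem}\label{lem:hell}
There is $\eta\in(0,1/2)$ such that the sum of
$H(w):=|C_w|^{1/2}\,\nu_F(C_w)^{1/2-\eta}$ over all words $w$ is finite.
\end{lem}

\begin{proof}
Both $(\pi_a(w))_{a\in\N}$ and $(2^{-a})_{a\in\N}$ are probability vectors, and
$\pi_2(w)\leq1/5$. Hence
\[
\sum_a\sqrt{\pi_a(w)2^{-a}}
=1-\frac12\sum_a\Bigl(\sqrt{2^{-a}}-\sqrt{\pi_a(w)}\Bigr)^2
\leq1-\frac12\Bigl(\frac12-\frac1{\sqrt5}\Bigr)^2.
\]
Multiplying the $a$-th term on the left by $2^{\eta a}$ turns it into
$H(wa)/H(w)$. This increases the sum by at most
$\sum_a2^{-a/2}(2^{\eta a}-1)$, which tends to $0$ with $\eta$. So for small
$\eta$ there is $\theta<1$ with $\sum_aH(wa)\leq\theta H(w)$ for all $w$. The
words with $k$ digits then contribute at most $\theta^k$.
\end{proof}

\begin{prop}\label{prop:strict}
We have $\dim_H(\nu_F)<\delta<1$.
\end{prop}

\begin{proof}
If $w$ is steep, then $|C_w|^{1-\eta}\leq H(w)$. Thus $\delta\leq1-\eta$, by
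Lemma~\ref{lem:hell}.

Let $V:=\{w:\sigma(w)\geq4\cdot2^{2\eta\wt{w}}\}$. For $w\notin V$ we have
\[
\nu_F(C_w)=\sigma(w)^{1/2}\,2^{-\eta\wt{w}}H(w)\leq2H(w).
\]
By the Borel--Cantelli lemma, $\nu_F$-almost every point has only finitely many
prefixes outside $V$. So $V$ is infinite and $\nu_F(E(V))=1$. By
\eqref{eq:cover}, it remains to find $\epsilon>0$ with
$\sum_{w\in V}|C_w|^{\delta-\epsilon}<\infty$.

Fix $M\in\N$ such that $\beta:=2^{\eta/2}(1-2/(M+1))>1$. Let
$0<\epsilon\leq\eta/2$ and $s:=\delta+\epsilon\leq1-\eta/2$. For every word $w$
we have $\pi_a(w)\leq1/2$, and $\sum_{a>M}\pi_a(w)\leq2/(M+1)$ by
\eqref{eq:dist}. Therefore
\begin{equation}\label{eq:jarnik}
\sum_{a\leq M}|C_{wa}|^s\geq2^{1-s}|C_w|^s\sum_{a\leq M}\pi_a(w)
\geq\beta\,|C_w|^s.
\end{equation}
Given $n$, let $j:=\lfloor2\eta n/M\rfloor$. The words $wv$ with $w\in V_n$ and
$v\in\{1,\ldots,M\}^j$ are distinct, and they are steep by \eqref{eq:crude},
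since $\wt{v}\leq2\eta n$. Applying \eqref{eq:jarnik} $j$ times, we get
$\beta^j\sum_{w\in V_n}|C_w|^s\leq Z(s)<\infty$. As $|C_w|\geq3^{-n}$ for
$w\in V_n$, it follows that
\[
\sum_{w\in V_n}|C_w|^{\delta-\epsilon}
\leq3^{2\epsilon n}\,\beta^{1-2\eta n/M}\,Z(s).
\]
Since $M$ and $\beta$ do not depend on $\epsilon$, this is summable over $n$
when $\epsilon$ is small.
\end{proof}

A single covering gives all the upper bounds.

\begin{prop}\label{prop:upper}
The sets $\U\setminus\Lambda_0$ and $\LL(\htop)$ have Hausdorff dimension at
most $\delta$.
\end{prop}

\begin{proof}
Let $\delta<s<t$ and $\epsilon>0$, and put
$W:=\{w:\sigma(w)\geq2^{-\epsilon\wt{w}}\}$. Let $x$ be irrational. If
$x\notin\Lambda_0$, then $\limsup_k\sigma(x_{(k)})>0$, by
Lemma~\ref{lem:slope}. If $x\in\LL(\htop)$, then
$\log\sigma(x_{(k)})=o(\wt{x_{(k)}})$, by \eqref{eq:SB}. In both cases
$x\in E(W)$.

Given $n$, let $j:=\lceil\epsilon n\rceil+2$, and append $j$ copies of $g$ to
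each $w\in W_n$. The resulting words $w'$ are distinct, and they are steep by
\eqref{eq:steep}. Moreover $|C_w|\leq3^{6j}|C_{w'}|$ by \eqref{eq:crude}, and
$|C_{w'}|\leq2^{-n}$. Hence
\[
\sum_{w\in W_n}|C_w|^t\leq3^{6jt}\,2^{-(t-s)n}\,Z(s).
\]
For small $\epsilon$ this is summable over $n$, and then \eqref{eq:cover} gives
$\dim_H(E(W))\leq t$. Since $t>\delta$ was arbitrary, the proposition follows.
\end{proof}

Likewise, a single construction gives all the lower bounds. We use the mass
distribution principle \cite[Chapter~4]{Fal}: if a Borel probability measure
$\mu$ carried by $K$ satisfies $\mu(J)\leq c|J|^s$ for some $c$ and all short
intervals $J$, then $\dim_H(K)\geq s$.

\begin{prop}\label{prop:lower}
The sets $\Lambda_\infty$ and $\Lambda_\sim\cap\LL(\htop)$ have Hausdorff
dimension at least $\delta$.
\end{prop}

\begin{proof}
Let $0<s<t<\delta$. Since $Z(t)=\infty$, there are infinitely many $n$ with
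$\sum_{w\in\St_n}|C_w|^t\geq n^{-2}$. For these $n$, \eqref{eq:steep} gives
$\sum_{w\in\St_n}|C_w|^s\geq2^{(t-s)n}n^{-2}$. We can therefore fix $n$ such
that
\begin{equation}\label{eq:n}
\sum_{w\in\St_n}|C_w|^s\geq2n(n+2)\qquad\text{and}\qquad n(n+2)\leq(4/3)^n.
\end{equation}
Define two trees of words, both rooted at the empty word. In each tree, a
vertex $u$ has one child $u'$ for every $w\in\St_n$, namely
\[
\text{first tree: }\ u':=uw,\qquad\qquad
\text{second tree: }\ u':=
\begin{cases}
uw&\text{if }\sigma(u)\leq1,\\
uwn&\text{if }\sigma(u)>1,
\end{cases}
\]
where $uwn$ is $uw$ followed by the single digit $n$. Every infinite branch
spells out the continued fraction of an irrational with digits at most $n$. Let
$K_1$ and $K_2$ be the sets of irrationals obtained from the two trees.

\smallskip
\emph{Both sets have dimension at least $s$.} Distinct words of weight $n$ are
not prefixes of one another, so the children of $u$ have cylinders with
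disjoint interiors. By \eqref{eq:dist}, \eqref{eq:pi} and \eqref{eq:crude},
\[
|C_{u'}|\geq\frac{|C_u|\,|C_w|}{2n(n+2)}\qquad\text{and}\qquad
9^{-n}|C_u|\leq|C_{u'}|\leq\tfrac12|C_u|.
\]
As $s<1$, the first of these and \eqref{eq:n} give
$\sum_{u'}|C_{u'}|^s\geq|C_u|^s$. Give the root mass $1$, and divide the mass
of each vertex among its children in proportion to $|C_{u'}|^s$. This defines a
probability measure $\mu$ on $K_i$, and by induction $\mu(C_u)\leq|C_u|^s$ for
every vertex $u$. Given $J$ with $|J|<1$, take on each branch the first vertex
$u$ with $|C_u|\leq|J|$. These cylinders cover $K_i$, have disjoint interiors,
and have length at least $9^{-n}|J|$. So at most $3\cdot9^n$ of them meet $J$.
Thus $\mu(J)\leq3\cdot9^n|J|^s$, and $\dim_H(K_i)\geq s$.

\smallskip
\emph{We have $K_1\subset\Lambda_\infty$.} By \eqref{eq:steep}, the slope at
least doubles from each vertex to the next. Consecutive vertices differ in
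weight by $n$, so \eqref{eq:crude} shows that $\sigma(x_{(k)})\to\infty$ for
$x\in K_1$. Lemma~\ref{lem:slope} now gives $Q'(x)=\infty$.

\smallskip
\emph{We have $K_2\subset\Lambda_\sim\cap\LL(\htop)$.} If $\sigma(u)\leq1$,
then $\sigma(u)\leq\sigma(u')\leq(3/2)^n$, by \eqref{eq:steep} and
\eqref{eq:crude}. If $\sigma(u)>1$, then \eqref{eq:pi}, \eqref{eq:crude} and
\eqref{eq:n} give
\[
4^{-n}\leq\sigma(u')=\frac{2^{-n}}{\pi_n(uw)}\,\sigma(uw)
\leq n(n+2)\,(3/4)^n\,\sigma(u)\leq\sigma(u).
\]
The root has slope $1$, so every vertex has slope in $[4^{-n},(3/2)^n]$.

Let $x\in K_2$. Consecutive vertices differ in weight by at most $2n$, so by
\eqref{eq:crude} the slopes of all prefixes of $x$ are bounded away from $0$
and $\infty$. By Lemma~\ref{lem:slope}, so are the difference quotients of $Q$
at $x$. Hence $x\in\Lambda_\sim$, by Lemma~\ref{lem:tri}. Finally, given $m$,
choose consecutive vertices $u,u'$ on the branch of $x$ with
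$\wt{u}\leq m\leq\wt{u'}$. Then $C_{u'}\subset T_m(x)\subset C_u$ by
\eqref{eq:SB}, and so
\[
4^{-n}/\sigma(u')\leq2^m|T_m(x)|\leq4^n/\sigma(u).
\]
Thus $-\log|T_m(x)|=m\log2+O(1)$, and $x\in\LL(\htop)$.

\smallskip
Letting $s$ tend to $\delta$ completes the proof.
\end{proof}

We can now assemble the theorem of Kesseb\"ohmer and Stratmann.

\begin{thm}\label{thm:main}
The sets $\Lambda_0$, $\Lambda_\infty$ and $\Lambda_\sim$ partition $\U$, and
with $\delta$ as in \eqref{eq:delta},
\[
\dim_H(\nu_F)<\dim_H(\Lambda_\sim)=\dim_H(\Lambda_\infty)
=\dim_H(\LL(\htop))=\delta<\dim_H(\Lambda_0)=1.
\]
\end{thm}

\begin{proof}
The first assertion is Lemma~\ref{lem:tri}. Each of $\Lambda_\sim$,
$\Lambda_\infty$ and $\LL(\htop)$ has dimension at most $\delta$ by
Proposition~\ref{prop:upper}, and at least $\delta$ by
Proposition~\ref{prop:lower}. Proposition~\ref{prop:strict} gives
$\dim_H(\nu_F)<\delta<1$. Since the complement of $\Lambda_0$ in $\U$ has
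dimension less than $1$, we have $\dim_H(\Lambda_0)=1$.
\end{proof}

The singularity of $Q$ was not used, so it is recovered here as it is in
\cite{KS08}. The sets $K_2$ also show that the full dimension of $\Lambda_\sim$
is already reached where the difference quotients oscillate only boundedly.

\begin{cor}
The set $\U\setminus\Lambda_0$ has Hausdorff dimension $\delta<1$, and in
particular $Q'=0$ Lebesgue almost everywhere. The set of badly approximable
numbers at which all four Dini derivatives of $Q$ are positive and finite also
has Hausdorff dimension $\delta$.
\end{cor}

\begin{proof}
The second set is contained in the first and contains every $K_2$ constructed
above. So both have dimension at least $\delta$, and
Proposition~\ref{prop:upper} gives equality.
\end{proof}

\end{document}
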